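# Empirical Measures and Geodesic Lengths Need Not Converge in Finitely Dependent First-Passage Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman asked whether the empirical measure of the edge-weights on a geodesic from $0$ to $n\xi$ converges. Hammersley and Welsh asked the same about its length divided by $n$. We show that in every dimension $d\ge3$, both answers are negative once independence is relaxed to finite dependence, even when geodesics are unique. For any $R$, our weights can be taken exactly i.i.d. exponential in every box of side $R$, and invariant under all lattice symmetries. Convergence fails almost surely in each direction. The same model has bigeodesics, parallel geodesics that never coalesce, and flat facets in its limit shape. The fully independent case is not settled here.

## Outline

Section 1 poses the questions and states the main result, Theorem 1.4. Section 2 states our main tool, Theorem 2.3, which realizes a prescribed weighted graph inside a locally i.i.d. environment so that geodesics must follow it. Section 3 applies this tool to two copies of one graph, with equal passage times but different lengths. Sections 4 and 5 contain the remaining proofs.

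## 1. Introduction: Definitions and Main Questions

### 1.1. The model

Let $(\tau_e)$ be nonnegative random weights on the edges of $\mathbb Z^d$. For a path $\gamma$, write $|\gamma|$ for its number of edges and $T(\gamma)=\sum_{e\in\gamma}\tau_e$. The passage time $T(x,y)$ is the infimum of $T(\gamma)$ over self-avoiding paths from $x$ to $y$, and a minimizer is a *geodesic*. A *bigeodesic* is a doubly infinite path whose finite segments are all geodesics.

Distances are measured in the supremum norm $\|\cdot\|$, with edges located at their midpoints. We write $[x]$ for the coordinatewise integer part of $x$.

**Definition 1.1.** A random field on $\mathbb Z^d$ is *finitely dependent* if, for some $r$, its restrictions to any two sets more than $r$ apart are independent. It is *tame* if, in addition, its law is invariant under all automorphisms of $\mathbb Z^d$. It is *$R$-locally i.i.d. with law $\mathcal L$* if its restriction to each set of diameter at most $R$ is i.i.d. with law $\mathcal L$.

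Tame fields are ergodic, so the following result applies to them.

**Theorem A** (Boivin [3]). *If the weights are stationary and ergodic with a finite moment of order $d+1$, there is a deterministic seminorm $\mu$ such that $|T(0,x)-\mu(x)|/\|x\|\to0$ almost surely as $\|x\|\to\infty$.*

The *limit shape* is $\{\mu\le1\}$.

### 1.2. Empirical measures and lengths

Fix a Euclidean unit vector $\xi$. Let $\gamma_n$ be a geodesic from $0$ to $[n\xi]$, and set
$$\hat\nu_n=\frac1{|\gamma_n|}\sum_{e\in\gamma_n}\delta_{\tau_e}.$$

**Question 1.2** (Hoffman; see [1]). Does $\hat\nu_n$ converge weakly?

**Question 1.3** (Hammersley and Welsh [6]). Does $|\gamma_n|/n$ converge?

For i.i.d. weights, Hammersley and Welsh answered Question 1.3 positively for all but countably many shifts of the law. Bates [1] answered Question 1.2 positively for dense families of laws, and left open whether any continuous law is exceptional. Krishnan, Rassoul-Agha and Seppäläinen [9] showed that atoms can prevent convergence, by creating tied geodesics of different lengths.

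Stationary ergodic weights allow more pathologies. Häggström and Meester [5] realized every symmetric convex body as a limit shape. Chaika and Krishnan [4] constructed infinite geodesics with no asymptotic direction and no limiting empirical measure, which is the earlier result closest to ours. On the positive side, two recent preprints [11, 12] treat the planar i.i.d. model. They prove strict convexity for exponential weights, and absence of bigeodesics for atomless weights under a moment condition.

Finite dependence rules out long-range correlations entirely, and uniqueness of geodesics rules out ties. We show that these two conditions do not restore the expected behavior.

### 1.3. Main result

Throughout, $d\ge3$ and $\mathcal L$ is an atomless law on $[0,\infty)$ with a finite moment of order $d+1$. We assume that, for some $c_0,t_0>0$,
$$\mathcal L(dt)\ge c_0\,dt\quad\text{on }(0,t_0).\tag{1.1}$$
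Examples are the exponential law and the uniform law on $[0,1]$.

**Theorem 1.4.** *For every $R$ there are $t_*>0$ and a tame field of weights, $R$-locally i.i.d. with law $\mathcal L$, such that almost surely any two vertices are joined by a unique geodesic, and the following hold.*

*(a) For each $\xi$, almost surely $\hat\nu_n$ does not converge. Indeed,*
$$\limsup_{n\to\infty}\hat\nu_n([0,t_*/2])=\limsup_{n\to\infty}\hat\nu_n([t_*,\infty))=1.$$

*(b) For each $\xi$, almost surely*
$$0<\liminf_{n\to\infty}\frac{|\gamma_n|}{n}\le\frac{\mu(\xi)}{t_*},\qquad \limsup_{n\to\infty}\frac{|\gamma_n|}{n}\ge\frac{2\mu(\xi)}{t_*}.$$

*(c) Almost surely there are two disjoint bigeodesics at finite Hausdorff distance from each other.*

*(d) For some $\lambda>0$, we have $\mu(x)=\lambda x_1$ whenever $\max_{j\ge2}|x_j|\le x_1/3$. Thus the limit shape has a flat facet.*

**Remark 1.5.** The theorem does not answer Questions 1.2 and 1.3 for i.i.d. weights, and it says nothing about $d=2$. Our dependence range is much larger than $R$, and some weights are determined by distant ones. The theorem does show that no proof for $d\ge3$ can rest only on symmetry, finite dependence, uniqueness of geodesics, and the exact joint law of the weights in a fixed window.

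**Remark 1.6.** The method of [1, 6] differentiates the time constant with respect to the weights. Here that derivative fails to exist. Let $\mu_h$ be the time constant for $\tau_e+h\mathbf 1\{\tau_e\ge t_*\}$. Lemma 3.2 below gives $\mu_h(\xi)=\mu(\xi)$ for $h\ge0$, but $\mu_h(\xi)\le\mu(\xi)+h$ for $-t_*<h<0$.

## 2. Realizing a Weighted Network

### 2.1. Local rules and hubs

We also use the word *tame* for random graphs and other structures, encoded by data attached to nearby lattice sites. A *local rule* produces new data at each site from the existing data and fresh independent randomness within a bounded distance, in a way that commutes with automorphisms. Local rules preserve joint tameness. To respect the symmetries, every unspecified choice below is made uniformly at random among the permitted options.

**Theorem B** (Holroyd and Liggett [8]). *There is a stationary process on $\mathbb Z$ with four values, in which neighbors always differ and restrictions to sets more than $1$ apart are independent.*

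The symmetrization in the next proof follows an idea of Holroyd [7].

**Lemma 2.1.** *For each $r$ there is a tame coloring of $\mathbb Z^d$, with finitely many colors, in which distinct vertices within distance $r$ have different colors.*

*Proof.* Let $g=2^dd!$. For each $v$ with $0<\|v\|\le gr$, put independent copies of the process of Theorem B on the cosets of $\mathbb Zv$. Encode the resulting vector of colors at each vertex by an integer. This coloring is stationary and finitely dependent, and it distinguishes vertices within distance $gr$.

Apply each of the $g$ automorphisms fixing $0$ to an independent copy, and take the pointwise minimum. The result is tame. Join two vertices if they have the same value and are within distance $r$. A connected set of $g+1$ vertices would have diameter at most $gr$, and two of its vertices would attain the minimum in the same copy. This is impossible, so components have at most $g$ vertices. Order each component at random and append each vertex's rank to its color. ∎

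Fix a large integer $m$ and take $r=m$. Going through the colors in order, declare a vertex a *hub* if no earlier hub is within distance $m$. Hubs are then more than $m$ apart, and each vertex $x$ has a nearest hub $H(x)$ within distance $m$. We use three consequences.

- A ball of radius $km$ contains at most $(2k+1)^d$ hubs.
- Each hub $a$ satisfies $m^d\le|H^{-1}(a)|\le3^dm^d$.
- Any hubs $a,b$ are joined by a chain of hubs with at most $1+\|a-b\|/m$ steps, each of length at most $3m$. To see this, apply $H$ to points spaced at most $m$ apart.

### 2.2. Statement of the realization theorem

**Definition 2.2.** Let $Q\ge3$ be an integer and $J=6dQ$. A *$Q$-network at scale $m$* is a tame random simple graph with the following data and properties.

- **(N1)** Each node $v$ has an *anchor* $a(v)\in\mathbb Z^d$. Each lattice ball of radius $m$ contains the anchors of at least one and at most $Q$ nodes.
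- **(N2)** Degrees are at most $6$, and adjacent nodes have anchors within distance $Qm$.
- **(N3)** Any nodes $u,v$ are joined by a path of at most $Q(1+\|a(u)-a(v)\|/m)$ edges.
- **(N4)** Each edge $f$ has an integer $z_f\in[Jm,90Jm]$ and at most two *noise variables*. Its weight $w_f$ is $z_f$ plus their sum. The *skeleton* consists of all the data except the values of the noise variables. Given the skeleton, each noise variable is uniform on $[-\frac12,\frac12]$.
- **(N5)** Given the skeleton, every signed sum of all the noise variables on a cycle has an atomless law.

Noise variables may be dependent, and may even coincide.

**Theorem 2.3.** *Given $d,\mathcal L,Q$, there is $\theta>0$ with the following property. For every $R$, all sufficiently large $m$, and every $Q$-network at scale $m$, there are positions $p(v)\in\mathbb Z^d$, lattice paths $P(f)$ called routes, and weights $(\tau_e)$, jointly tame with the network. The positions and routes use only the skeleton and independent randomness. Writing $\mathcal S$ for the union of the routes, we have:*

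*(a) The weights are $R$-locally i.i.d. with law $\mathcal L$. Almost surely, geodesics exist and are unique.*

*(b) We have $\|p(v)-a(v)\|\le m$. For $f=\{u,v\}$, the route $P(f)$ is self-avoiding, joins $p(u)$ to $p(v)$, and has at most $d(\|a(u)-a(v)\|+14m)$ edges. Two routes meet only at the position of a common end.*

*(c) We have $T(P(f))=\theta w_f$. Each $e\in P(f)$ satisfies $\tau_e\ge\theta/2$ and $\big|\tau_e/\theta-z_f/|P(f)|\big|\le3/2$.*

*(d) A geodesic with both ends in $\mathcal S$ lies in $\mathcal S$. For each $x$ there is a random $\kappa(x)<\infty$ such that every geodesic from $x$ to a vertex of $\mathcal S$ meets $\mathcal S$ within $\kappa(x)$ steps.*

The proof is in Section 5.

## 3. Applications of the Realization Theorem

### 3.1. The base graph

Let $\mathcal B$ be the set of vectors with one coordinate equal to $\pm40$ and all others equal to $\pm20$. For $\mathbf b\in\mathcal B$, a *$\mathbf b$-wire* is a doubly infinite sequence of hubs $(a_k)$ with
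$$\|a_{k+1}-a_k-m\mathbf b\|\le5m\quad\text{for all }k.$$
We encode a family of wires by recording, at each hub, how arriving steps are matched with departing steps. The following is proved in Section 4.

**Proposition 3.1.** *There is a family of wires, jointly tame with the hubs, in which every hub lies on at least one $\mathbf b$-wire for each $\mathbf b\in\mathcal B$, and on at most $C_0$ wires in all. The constant $C_0$ depends only on $d$.*

Define the *base graph* as follows.

1. Represent the wires by disjoint doubly infinite paths, with nodes anchored at the hubs visited.
2. Give each hub a *spine*, which is a path of $C_0+7^d$ nodes anchored at that hub.
3. Join every wire node to the spine of its hub.
4. Join by one edge the spines of any two hubs within distance $3m$.

Use each spine node at most once in steps 3 and 4, so that degrees are at most $3$. Put $n_f=\|a(u)-a(v)\|$ for a wire edge $f=\{u,v\}$, and $n_f=4m$ for every other edge. Thus $4m\le n_f\le45m$. Let $V_f=0$ on wire edges, and let the other $V_f$ be independent and uniform on $[-\frac12,\frac12]$. Every cycle contains a non-wire edge.

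### 3.2. The doubled network

Take two copies of the base graph, called *sheets*, and write $v^1,v^2$ for the copies of a node $v$. Both keep the anchor of $v$. Join $v^1$ to $v^2$ by a *rung*.

Next subdivide each edge of sheet 2 by one new node. Anchor this node at distance $Km$ from the anchor of one end, in an axis direction, where $K=2000d$. The resulting graph satisfies (N1)–(N3) for some $Q\ge K+45$ depending only on $d$. Set $J=6dQ$.

Give the base edge $f$ the weight $2Jn_f+V_f$, and let $D$ be the resulting metric on the base graph. The copy of $f$ in sheet 1 gets this weight. Its two halves in sheet 2 get $Jn_f+V_f$ and $Jn_f$. Here $V_f$ counts as a noise variable only for non-wire edges.

For the rung at $v$, take fresh independent uniform variables $U,\zeta$ on $[0,1]$. Put $c=(1+\zeta^{d+1})/2$ and $U'=(c-U)\bmod1$. The rung has integer $Jm$ and noise variables $U-\frac12$ and $U'-\frac12$. Its weight is therefore $Jm-\frac12+\rho_v$, where
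$$\rho_v=\tfrac12\zeta^{d+1}+\mathbf 1\{U>c\}.$$
The $\rho_v$ are i.i.d. and positive, and
$$\frac1{2n}\le\mathbb P\big(\rho_v\le\tfrac12n^{-d-1}\big)\le\frac1n\qquad(n\ge1).\tag{3.1}$$

Property (N4) holds because $U'$ is uniform. For (N5), a cycle through a rung is covered because $U+U'$ and $U-U'$ are atomless and independent of all other noise. A cycle without rungs lies in one sheet, and so contains some non-wire $V_f$ exactly once.

Apply Theorem 2.3, and let $\mathcal S_i$ be the union of the routes of sheet $i$. A route in sheet 1 has at most $60dm$ edges and integer at least $8Jm$. A route in sheet 2 has at least $(K-47)m$ edges and integer at most $45Jm$. With $t_*=\theta J/(10d)$, Theorem 2.3(c) gives
$$\tau_e\ge t_*\ \text{ on }\mathcal S_1,\qquad \tau_e\le t_*/2\ \text{ on }\mathcal S_2.\tag{3.2}$$

By Theorem 2.3(d), lattice geodesics between node positions are the images of network geodesics. A network path from $u^j$ to $v^i$ projects to a base walk from $u$ to $v$. Its weight is the weight of that walk plus the weights of its rungs. Two facts follow.

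- **(G1)** If $i=j$, the geodesic is the copy of the base geodesic in sheet $i$. In particular, base geodesics are unique.
- **(G2)** If $i\ne j$, the geodesic uses exactly one rung, at a node $v'$ minimizing $D(u,v')+D(v',v)+\rho_{v'}$.

### 3.3. Bigeodesics and facets

*Proof of Theorem 1.4(c,d).* Every base edge has weight at least $2J$ times the distance between its anchors. Hence
$$D(u,v)\ge2J\|a(u)-a(v)\|.\tag{3.3}$$
Equality holds along a wire, since the same signed coordinate attains the norm at every step. By (G1), the two copies of a wire give two lattice bigeodesics. They are disjoint and at finite Hausdorff distance, which proves (c).

Let $\lambda=2J\theta$. Every vertex is within $2m$ of some $p(v^1)$, so (3.3) and Theorem A give $\mu(x)\ge\lambda\|x\|$. Thus $\{x:\mu(x)=\lambda x_1\}$ is a convex cone.

Take a $\mathbf b$-wire $(a_k)$ with $b_1=40$. By Theorem A and equality in (3.3), any limit point $y$ of $a_k/(km)$ lies in this cone. Since $\|y-\mathbf b\|\le5$, each ratio $y_j/y_1$ with $j\ge2$ has the sign of $b_j$ and absolute value at least $1/3$. All sign patterns occur. Comparing support functions shows that the convex hull of these ratio vectors contains $[-\frac13,\frac13]^{d-1}$, which proves (d). ∎

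### 3.4. Oscillation between the sheets

**Lemma 3.2.** *Fix $\xi$, $i\in\{1,2\}$ and $\varepsilon>0$. Almost surely, for infinitely many integers $n$, we have $[n\xi]\in\mathcal S$ and at most $\varepsilon n$ edges of $\gamma_n$ lie outside $\mathcal S_i$.*

*Proof.* Let $n$ range over powers of $2$. Fix an integer $r$ and $0<\delta<1/(2d)$, and let $I$ be the set of base nodes anchored within distance $r$ of $0$. Constants $C,c$ may depend on $m,r,\delta$, but not on $n$. Let $\mathscr G$ be generated by the skeleton, the positions and routes, and the $V_f$. Given $\mathscr G$, the $\rho_v$ are still i.i.d.

*Step 1: the endpoint.* Let $E_n$ be the event that $[n\xi]=p(v^i)$ for some base node $v$. These events have a common positive probability, and they are independent for large $n$. So infinitely many occur. On $E_n$, let $\Gamma_u$ be the base geodesic from $u\in I$ to $v$. It has at most $Cn$ nodes, by (N3).

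*Step 2: no near ties.* Let $B_n\subset E_n$ be the event that, for some $u\in I$ and $v'\notin\Gamma_u$,
$$D(u,v')+D(v',v)\le D(u,v)+n^{-d-1}.$$
We bound its probability by the isolation argument of [10]. On $B_n$, the concatenation of the geodesics from $u$ to $v'$ and from $v'$ to $v$ is self-avoiding, since erasing a loop would save more than $1$. Its symmetric difference with $\Gamma_u$ contains a cycle, and hence a non-wire edge $f$ anchored within $Cn$ of $0$.

Let $\alpha+V_f$ and $\beta$ be the least weights of self-avoiding paths from $u$ to $v$ that use and avoid $f$, respectively. Then $|\alpha+V_f-\beta|\le n^{-d-1}$. For fixed $u,v,f$, neither $\alpha$ nor $\beta$ depends on $V_f$, so this has conditional probability at most $2n^{-d-1}$. There are at most $Cn^d$ pairs $(u,f)$. Therefore $\mathbb P(B_n)\le C/n$, and only finitely many $B_n$ occur.

Consequently the $\mathscr G$-measurable set $\mathcal N=\{n:E_n\setminus B_n\text{ occurs}\}$ is almost surely infinite.

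*Step 3: an early cheap rung.* Call a base node $v'$ *early* if its anchor is within $\delta n$ of $0$, and *cheap* if $\rho_{v'}\le\frac12n^{-d-1}$. For $n\in\mathcal N$, let $G_n$ be the event that every $\Gamma_u$ contains a cheap node, and that all cheap nodes on these paths are early.

For large $n$, each $\Gamma_u$ has at least $cn$ early nodes. By (3.1) and Harris's inequality, the conditional probability that each contains an early cheap node is bounded below. Independently, no other node on these paths is cheap with probability at least $(1-1/n)^{Cn}$. Hence $\mathbb P(G_n\mid\mathscr G)\ge c$ for large $n\in\mathcal N$.

It follows that infinitely many $G_n$ occur with conditional probability at least $c$. A fixed node is cheap for only finitely many $n$, so this is a tail event for the $\rho_v$. Its conditional probability is therefore $1$.

*Step 4: conclusion.* Suppose $n\in\mathcal N$ and $G_n$ occurs, and let $u\in I$. The geodesic from $p(u^i)$ to $[n\xi]$ lies in $\mathcal S_i$, by (G1). If $j\ne i$, then by (G2) the geodesic from $p(u^j)$ uses a rung at a node $v'$ satisfying
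$$D(u,v')+D(v',v)+\rho_{v'}\le D(u,v)+\tfrac12n^{-d-1}.$$
This node is cheap and lies on $\Gamma_u$, so it is early. By (N3) and Theorem 2.3(c), the geodesic has at most $C_1(\delta n+r+m)$ edges outside $\mathcal S_i$, where $C_1$ does not depend on $r$ or $\delta$.

Choose $\delta<\varepsilon/(2C_1)$, and intersect the resulting probability-one events over $r$. By Theorem 2.3(d), on $E_n$ the geodesic $\gamma_n$ reaches some $p(u^j)$ within a number of steps bounded uniformly in $n$. For a large enough random $r$, this $u$ always belongs to $I$. ∎

*Proof of Theorem 1.4(a,b).* We have $|\gamma_n|\ge n-d$. Part (a) then follows from Lemma 3.2 and (3.2). A weak limit would have to give mass $1$ to each of two disjoint closed sets.

Along the sequence of Lemma 3.2 with $i=1$,
$$T(\gamma_n)\ge t_*(|\gamma_n|-\varepsilon n).$$
Weights on $\mathcal S$ are bounded, and $\gamma_n$ leaves $\mathcal S$ only in a bounded initial segment when $[n\xi]\in\mathcal S$. So along the sequence with $i=2$,
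$$T(\gamma_n)\le\tfrac12t_*|\gamma_n|+C\varepsilon n+O(1),$$
with $C$ independent of $\varepsilon$. Divide by $n$, apply Theorem A, and let $\varepsilon\to0$ to obtain (b). ∎

## 4. Construction of the Wires

We round a uniform real flow to an integer flow. The rounding uses a potential that depends on the choice of origin. As with a vector potential for a constant magnetic field, a random change of gauge restores translation invariance.

*Proof of Proposition 3.1.* A *$k$-chain* is a possibly infinite real combination of ordered $(k+1)$-tuples of hubs of diameter at most $100m$, with repetitions allowed. Let $\partial$ be the usual alternating boundary operator. Each coefficient of a boundary is a sum of boundedly many terms, and $\partial\partial=0$.

Fix $\mathbf b\in\mathcal B$. Let $v_1=m\mathbf b$, and let $v_2,v_3$ be nonparallel signed basis vectors. These three vectors are linearly independent, since $d\ge3$ and $\mathbf b$ has no zero coordinate. For a function $g$ on $\mathbb Z^d$, define
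$$[g;v_1,\dots,v_k]=\sum_x g(x)\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,\big(H(x),H(x+v_{\sigma(1)}),\dots,H(x+v_{\sigma(1)}+\dots+v_{\sigma(k)})\big),$$
and likewise for any sublist of $v_1,v_2,v_3$. The inner sum is the standard triangulation of a parallelepiped. Its interior faces cancel under $\partial$, so for linear $g$,
$$\partial[g;v_1,\dots,v_k]=\sum_{i=1}^k(-1)^ig(v_i)\,[1;v_1,\dots,\widehat{v_i},\dots,v_k].$$
For $i=2,3$, let $g_i$ be linear, with $g_i(v_j)=\mathbf 1\{i=j\}$ and $g_i=0$ on the orthogonal complement of $v_1,v_2,v_3$. Then
$$\partial[g_2;v_1,v_2]=[1;v_1],\qquad \partial[g_3;v_1,v_2,v_3]=-[1;v_1,v_2].\tag{4.1}$$

For $\alpha>0$ to be chosen, set $\omega=\alpha[1;v_1]$ and $\psi=\alpha[g_2;v_1,v_2]$. Let $\chi$ be a $3$-chain with independent uniform $[0,1]$ coefficients. Let $\Theta$ be the coefficientwise fractional part of $\psi+\partial\chi$. Then
$$N:=\omega-\partial\Theta=\partial(\psi+\partial\chi-\Theta)$$
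has integer coefficients and satisfies $\partial N=0$. The coefficients of $N-\omega$ are bounded by a constant depending only on $d$.

Each coefficient of $N$ is a function of nearby values of $H$ and $\chi$, so $(H,N)$ is finitely dependent. Moving the origin adds a constant to $g_2$. By (4.1), this adds to $\psi$ the boundary of a $3$-chain determined by $H$. Given $H$, adding that chain to $\chi$ preserves the law of $\chi$ modulo $1$. Hence $(H,N)$ is stationary.

Read $N$ as a directed multigraph on the hubs, reversing arrows with negative coefficients and discarding loops. In-degrees equal out-degrees. Call an arrow $a\to b$ *forward* if $\|b-a-m\mathbf b\|\le2m$. The chain $\omega$ is nonnegative and supported on forward pairs, with total outflow $\alpha|H^{-1}(a)|$ at $a$. So for some $C=C(d)$, each hub has between $\alpha m^d-C$ and $3^d\alpha m^d+C$ outgoing forward arrows, and meets at most $C$ non-forward arrows.

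Replace each non-forward arrow by a chain of at most $101$ *short* arrows, each of length at most $3m$. Degrees stay balanced, and each hub meets at most $C'=C'(d)\ge1$ short arrows. Take $\alpha=(C+C')m^{-d}$.

At each hub we can now match incoming arrows with outgoing arrows so that every short arrow is followed by a forward one. This splits the multigraph into trails. Along each trail, the tails of consecutive forward arrows differ by $m\mathbf b$ up to an error of $5m$. These tails therefore form a $\mathbf b$-wire.

Carry out this construction independently, given $H$, for every triple $(\mathbf b,v_2,v_3)$. Automorphisms fixing $0$ permute the triples, so the combined family is tame. ∎

## 5. Proof of the Realization Theorem

The constants are chosen in a fixed order. First $\eta,\Lambda,A$ depend only on $d,Q$. Then $\theta$ and the label probabilities $\pi$ depend also on $\mathcal L$. Finally, given $R$, we choose $\varepsilon_0$, then $\ell$, then $m$. We may assume $R\ge8$.

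### 5.1. Routing

We use the general-position method familiar from three-dimensional orthogonal graph drawing.

**Lemma 5.1.** *There are $\eta,\Lambda>0$ such that, for large $m$, positions and routes can be constructed satisfying Theorem 2.3(b), with $|P(f)|\ge\eta m$ and*
$$\operatorname{dist}_{\mathcal S}(x,y)\le\Lambda\|x-y\|\qquad(x,y\in\mathcal S),\tag{5.1}$$
*where $\operatorname{dist}_{\mathcal S}$ is graph distance in $\mathcal S$.*

*Proof.* Each node $v$ picks an ordering and orientation of the axes. It assigns distinct pairs $(\pm,i)$, with $1\le i\le d$, to its incident edges. In these coordinates it chooses the *marked points*
$$p(v)\in a(v)+[-m,m]^d,\qquad y(v,f)\in a(v)\pm[2m,3m]^d,$$
where the sign is the one assigned to $f$. We require:

**(S)** Two marked points belonging to nodes anchored within $5Qm$ of each other, or to the same node, differ by at least $\eta m$ in every coordinate.

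By (N1), each marked point is constrained by at most $M=M(d,Q)$ others. With $\eta=1/(4M)$ and $m\ge2M$, these forbid at most $m$ values per coordinate, while at least $m+1$ are available. We process anchors in the order of an independent coloring from Lemma 2.1 with $r=5Qm$. This achieves (S) by a local rule.

A *staircase* joins two points by changing their coordinates one at a time, and its straight pieces are *legs*. For $f=\{u,v\}$, draw a staircase from $p(u)$ to $y(u,f)$, changing coordinates in cyclic order starting from the index assigned to $f$. Do the same at $v$, and join $y(u,f)$ to $y(v,f)$ by a third staircase. Let $P(f)$ be a shortest path from $p(u)$ to $p(v)$ in their union. The stated length bounds follow, and the union lies within $2Qm$ of both anchors.

Suppose legs drawn for $f\ne f'$ meet at $x$. Each leg has $d-1$ fixed coordinates, all inherited from marked points. Since $d\ge3$, some coordinate is fixed on both legs. By (S), both inherit it from the same marked point, which must be $p(u)$ for a common end $u$. Both legs thus belong to staircases starting at $p(u)$.

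If $x\ne p(u)$, the coordinates in which $x$ differs from $p(u)$ form a proper nonempty cyclic interval. Its first index and the sign of the differences determine the pair $(\pm,i)$. This forces $f=f'$, a contradiction. So routes meet only at common ends.

For (5.1), property (N3) gives $\operatorname{dist}_{\mathcal S}(x,y)\le C(d,Q)(m+\|x-y\|)$. This suffices when $\|x-y\|\ge\eta m$. Otherwise, let $x\in P(f)$ and $y\in P(f')$, and form the rectangular grid generated by the coordinates of the marked points of $f$ and $f'$. By (S), its spacings are at least $\eta m$. Both routes are unions of whole grid segments, and disjoint grid segments are at least $\eta m$ apart. So $x$ and $y$ lie on equal or adjacent segments, and $\operatorname{dist}_{\mathcal S}(x,y)\le d\|x-y\|$. ∎

Since $|P(f)|\le Jm$, we have $1\le z_f/|P(f)|\le A:=\lceil90J/\eta\rceil$. Assign to each $e\in P(f)$ an integer $j_e$, equal to this ratio rounded up or down, so that $\sum_{e\in P(f)}j_e=z_f$.

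### 5.2. Hiding a sparse modification

Planting the routes disturbs the local statistics of the environment. We cancel the disturbance by performing the reverse changes elsewhere, at the same rates. For a different construction of unusual percolation behavior under limited independence, see [2].

**Lemma 5.2.** *Let $\pi$ be a strictly positive probability vector on a finite set of labels. For each $R$ there is $\varepsilon_0>0$ with the following property. Suppose the edge labelings $X^0,X^1$ and the edge set $\mathcal F$ are jointly tame, $X^0$ is i.i.d. with law $\pi$, $X^1=X^0$ off $\mathcal F$, and $\mathbb P(e\in\mathcal F)\le\varepsilon_0$. Then a local rule changes $X^1$ into a labeling $X^2$ that is $R$-locally i.i.d. with law $\pi$. The altered edges lie outside $\mathcal F$ and are more than $R$ apart.*

*Proof.* Let $B(e)$ be the set of edges within distance $R$ of $e$. An *edit at $e$* consists of a labeling of $B(e)$ together with a new, different label for $e$. Its *type* is its orbit under automorphisms. There are finitely many types, and reversing edits defines an involution $\mathsf t\mapsto\bar{\mathsf t}$ on them.

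Pass from $X^0$ to $X^1$ by changing each label at an independent uniform time. Let $q_{\mathsf t}$ be the probability that a given edge undergoes an edit of type $\mathsf t$. Then $\sum_{\mathsf t}q_{\mathsf t}\le\varepsilon_0$.

Let $g$ be a function of the labels in a set $W$ of diameter at most $R$. For $e\in W$ we have $W\subset B(e)$, so an edit at $e$ determines the resulting change in $g$. Average this change over the edits of type $\mathsf t$ at $e$, sum over $e\in W$, and call the result $\Delta_{\mathsf t}$. Reversal gives $\Delta_{\bar{\mathsf t}}=-\Delta_{\mathsf t}$. By invariance, all edits of one type at $e$ are equally likely. Telescoping therefore yields
$$\mathbb Eg(X^1)-\mathbb Eg(X^0)=\sum_{\mathsf t}q_{\mathsf t}\Delta_{\mathsf t}.\tag{5.2}$$

Flag edges independently with probability $1/2$. Call $e$ *available* if it is the only flagged edge of $B(e)$ and $B(e)\cap\mathcal F=\varnothing$. Let $\beta_{\mathsf t}$ be the probability that $e$ is available and that $X^1|_{B(e)}$ is the initial labeling of some edit of type $\mathsf t$. With $k=|B(e)|$,
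$$\beta_{\mathsf t}\ge2^{-k}\big((\min\pi)^k-k\varepsilon_0\big)\ge\varepsilon_0$$
for sufficiently small $\varepsilon_0$.

At each available edge, perform at most one edit, choosing each applicable type $\mathsf t$ with probability $q_{\bar{\mathsf t}}/\beta_{\mathsf t}$. These probabilities sum to at most $1$. Available edges are more than $R$ apart, so the edits do not interfere. A given edge undergoes type $\mathsf t$ with probability $q_{\bar{\mathsf t}}$. As in (5.2),
$$\mathbb Eg(X^2)-\mathbb Eg(X^1)=\sum_{\mathsf t}q_{\bar{\mathsf t}}\Delta_{\mathsf t}=-\sum_{\mathsf t}q_{\mathsf t}\Delta_{\mathsf t}.$$
Thus $\mathbb Eg(X^2)=\mathbb Eg(X^0)$. ∎

### 5.3. Labels

We may assume $\Lambda\ge1$. Choose $\theta$ so small that $t_1:=16\Lambda(A+1)\theta$ satisfies $t_1<t_0$ and $\mathcal L([0,t_1))\le(8d)^{-2}$. By (1.1), we can write $\mathcal L=\sum_j\pi_j\mathcal L_j$ over the labels $j\in\{1,\dots,A,\mathsf{lo},\mathsf{hi}\}$, with every $\pi_j>0$, where:

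- $\mathcal L_j$ is uniform on $[\theta(j-\frac12),\theta(j+\frac12)]$ and $\pi_j=c_0\theta$, for $1\le j\le A$;
- $\mathcal L_{\mathsf{hi}}$ is $\mathcal L$ conditioned on $[t_1,\infty)$;
- $\mathcal L_{\mathsf{lo}}$ is the normalized remainder on $[0,t_1)$.

All these laws are atomless.

Let $X^0$ be i.i.d. with law $\pi$, independent of everything so far. Call a self-avoiding path of $\ell$ edges *fast* if fewer than half of its $X^0$-labels are $\mathsf{hi}$. Let $\mathcal F$ consist of the edges on fast paths and the edges within distance $\ell$ of $\mathcal S$.

A given edge lies on a fast path with probability at most $\ell(2d)^\ell2^\ell(8d)^{-\ell}=\ell2^{-\ell}$. For $\ell\le m$, only boundedly many routes come within $\ell$ of a ball of radius $m$, and each has at most $Jm$ edges. By invariance,
$$\mathbb P(e\in\mathcal F)\le\ell2^{-\ell}+C(d,Q)\,\ell^dm^{1-d}.$$
Choose $\ell\ge8$ and then $m$ so that this is at most $\varepsilon_0$.

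Define $X^1_e=j_e$ on $\mathcal S$, $X^1_e=\mathsf{hi}$ on $\mathcal F\setminus\mathcal S$, and $X^1_e=X^0_e$ elsewhere. Let $X^2$ be given by Lemma 5.2. A self-avoiding path of $\ell$ edges off $\mathcal S$ has at least $\ell/2$ labels $\mathsf{hi}$ under $X^1$. The lemma alters at most $1+\ell/8$ of them, so at least $\ell/4$ remain.

### 5.4. Weights

Off $\mathcal S$, sample the $\tau_e$ independently with laws $\mathcal L_{X^2_e}$. On $\mathcal S$, set $\tau_e=\theta(j_e+Y_e)$, with $Y_e$ defined as follows.

Place the noise variables of $f$ on *special* edges, one third and two thirds of the way along $P(f)$. Any two special edges, on the same or different routes, are at $\mathcal S$-distance at least $\eta m/3-2$. By (5.1), they are more than $R$ apart for large $m$.

Split the remaining edges of each route into pairs and at most one triple, with the members of each group more than $R$ apart. This is possible for large $m$. After removing a triple if necessary, the graph joining edges more than $R$ apart has minimum degree at least half its order. Dirac's theorem gives a Hamilton cycle, and hence a perfect matching.

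For each group take a fresh uniform variable $U$ on $[0,1]$. A pair receives $\pm(U-\frac12)$. A triple receives
$$U-\tfrac12,\qquad \big((U+\tfrac12)\bmod1\big)-\tfrac12,$$
and minus their sum. In both of these standard couplings, each variable is uniform on $[-\frac12,\frac12]$ and the sum is zero. This proves Theorem 2.3(c).

A set of diameter at most $R$ contains at most one special edge and at most one member of each group. Given the skeleton, routes, groups and labels, its weights are therefore independent with laws $\mathcal L_{X^2_e}$. Its labels are i.i.d. with law $\pi$, so its weights are i.i.d. with law $\mathcal L$. Every step was a local rule, so the field is tame.

### 5.5. Geodesics

Let $\gamma$ be a self-avoiding path with no edges in $\mathcal S$. We claim that
$$T(\gamma)\ge t_1|\gamma|/8\quad\text{if }|\gamma|\ge\ell\text{ or }\gamma\text{ has an end in }\mathcal S.\tag{5.3}$$
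If $|\gamma|\ge\ell$, it has at least $\lfloor|\gamma|/\ell\rfloor\ell/4\ge|\gamma|/8$ labels $\mathsf{hi}$. If it is shorter and has an end in $\mathcal S$, all its labels are $\mathsf{hi}$. This proves the claim.

Weights on $\mathcal S$ are at least $\theta/2$. Together with (5.3), this shows that the passage time of a self-avoiding path tends to infinity with its length. So geodesics exist.

On the other hand, (5.1) gives
$$T(x,y)\le\Lambda(A+1)\theta\|x-y\|=t_1\|x-y\|/16\qquad(x,y\in\mathcal S).\tag{5.4}$$
By (5.3) and (5.4), no geodesic makes an excursion off $\mathcal S$ between two vertices of $\mathcal S$.

Given $x$, fix $x_0\in\mathcal S$. If a geodesic from $x$ first meets $\mathcal S$ after $k$ steps, at $x'$, then
$$t_1k/8\le T(x,x')\le T(x,x_0)+t_1(k+\|x-x_0\|)/16.$$
This bounds $k$ and proves Theorem 2.3(d).

Finally, two distinct geodesics with the same ends would produce a lattice cycle on which some signed sum of the weights vanishes. There are countably many cycles and sign patterns. If the cycle has an edge off $\mathcal S$, that edge's weight is conditionally atomless given the labels, routes and other weights. Otherwise the cycle is the image of a network cycle, and (N5) applies, since the group variables are independent of the noise variables. In both cases the sum is almost surely nonzero. Geodesics are therefore unique, which completes the proof of Theorem 2.3. ∎
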